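# A short proof of renormalization for BV vector fields on Wiener space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Trevisan proved that bounded solutions of the continuity equation on a Wiener space are renormalized when the vector field is BV and has integrable divergence. We give a short, self-contained proof. One explicit mollifier makes the commutator small in $L^1$, and the estimate follows directly from the definition of BV. The proof also removes the $L^p$ assumption on the field, allows source terms, and shows that solutions can be approximated by smooth cylindrical functions in the graph norm.

## 1. The theorem

Let $(X,\gamma,H)$ be an abstract Wiener space. As in [T], fix an orthonormal basis of $H$ induced by functionals $x_i\in X^*$. The $x_i$ are independent standard Gaussians and generate the Borel $\sigma$-algebra up to $\gamma$-null sets. All notions below are defined through these coordinates. Pushing all measures forward by $x\mapsto(x_i)_i$, we may therefore assume that
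$$X=\mathbb R^{\mathbb N},\qquad \gamma=\mathcal N(0,1)^{\otimes\mathbb N},\qquad H=\ell^2 .$$
If $\dim H=d<\infty$, take $X=\mathbb R^d$ and $N=n=d$ throughout.

Put $\Omega=(0,T)\times X$ and $m=dt\otimes\gamma$. A function is *smooth* if it depends on $t$ and finitely many coordinates, and is bounded together with all its derivatives. A *test function* is a smooth function that vanishes for $t$ near $0$ and $T$. For matrices, $|\cdot|$ is the Hilbert–Schmidt norm.

Let $b\in L^1((0,T);BV(X,\gamma;H))$ have Gaussian divergence $\operatorname{div}b\in L^1(m)$. Write the polar decomposition of its derivative as $Db_t\,dt=M\mu$. Here $\mu$ is a finite positive measure on $\Omega$, and $M=(M_{ij})$ is Borel with $|M|\le1$. We use only that $b\in L^1(m;H)$ and the two defining identities
$$\int b\cdot\nabla\psi\,dm=-\int\psi\operatorname{div}b\,dm\qquad\text{for test functions }\psi,\tag{1}$$
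$$\int b_i\,(\partial_j\psi-x_j\psi)\,dm=-\int\psi M_{ij}\,d\mu\qquad\text{for }\psi\in C_c^\infty((0,T)\times\mathbb R^n),\ i,j\le n.\tag{2}$$

Let $B=\partial_t+b\cdot\nabla_x$. For $u\in L^\infty(m)$ and $f\in L^1(m)$, we say that $Bu=f$ *weakly* if
$$\int\big[u\,(B\psi+\psi\operatorname{div}b)+f\psi\big]\,dm=0\qquad\text{for all test functions }\psi.\tag{3}$$
By (1), a smooth $u$ satisfies (3) with $f=Bu$ computed pointwise.

**Theorem.** *Let $b$ be as above, and let $Bu=f$ weakly, with $u\in L^\infty(m)$ and $f\in L^1(m)$.*

*(a) There are smooth $u_k$ with $|u_k|\le\|u\|_\infty$ such that $u_k\to u$ and $Bu_k\to f$ in $L^1(m)$.*

*(b) For every $\beta\in C^1(\mathbb R)$, we have $B\beta(u)=\beta'(u)f$ weakly.*

The continuity equation $\partial_tu+\operatorname{div}(bu)=0$ is (3) with $f=-u\operatorname{div}b$. In that case (b) reads
$$\partial_t\beta(u)+\operatorname{div}(b\,\beta(u))=\big[\beta(u)-u\beta'(u)\big]\operatorname{div}b .$$
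So **every bounded distributional solution of the continuity equation is renormalized**. This contains the main theorem of [T].

## 2. Known results and what is new

In $\mathbb R^d$, renormalization is due to DiPerna and Lions [DL] for Sobolev fields and to Ambrosio [A1] for BV fields. Bianchini and Bonicatto [BB] extended the BV theory to nearly incompressible fields, and Huysmans and Said [HS] made Ambrosio's argument quantitative. These works are finite-dimensional.

On Wiener space, the Sobolev case is due to Ambrosio and Figalli [AF]. The BV case is due to Trevisan [T, Theorem 2]. He also assumes $b\in L^1_tL^p_x$ for some $p>1$, and remarks that this should be removable. His is the only proof of the BV theorem on Wiener space that I know of.

The present proof removes its three main technical components.

| In [T] | Here |
|---|---|
| The kernel is built from the infinite-dimensional flow of a Hilbert–Schmidt operator. Its $W^{1,p}$ regularity requires Carleman–Fredholm determinants and concentration of measure (Proposition 5). | Only finite matrices are exponentiated. One conjugation identity gives a dimension-free bound (Lemma 1). |
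| The commutator is estimated for smooth fields, through a computation with second derivatives of $b$. Two approximations then reach BV, using Reshetnyak's theorem and a disintegration argument (Propositions 3 and 4, §7.3). | The field is never approximated. Two first-order identities, read off from (1) and (2), give the estimate (Lemma 3). |
| A defect measure is constructed, and shown to vanish by optimizing the kernel pointwise. | The commutator is small in $L^1$, so no defect measure arises. |

The statement also goes beyond [T]: it has no $L^p$ hypothesis, allows any source $f\in L^1$, and includes part (a).

Several ideas are borrowed.

- Mollifying by Gaussian rotations, and differentiating along the rotation, come from [AF]. The extra weight $\rho$ comes from [T].
- Averaging a kernel along a linear flow is Alberti's idea; see [A2].
- Kernels depending on the base point appear in Lerner [L] and in [HS]. The latter balances errors of size $1/\Lambda$ and $e^{2\Lambda}$ on the torus, as in (6) below, with constants depending on the dimension.
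- In $\mathbb R^d$, the link between renormalization and smooth approximation was studied by Bouchut and Crippa [BC].

No result from these papers is used in the proof.

## 3. Notation

Introduce a second variable $y\in X$ with law $\gamma$. Write $\mathbb E$ for integration in $y$, and put $\hat m=m\otimes\gamma$ and $\hat\mu=\mu\otimes\gamma$. Functions of $(t,x)$ are also regarded as functions of $(t,x,y)$. For a scalar or vector function $G$, set
$$G^\theta(t,x,y)=G(t,\ x\cos\theta+y\sin\theta,\ -x\sin\theta+y\cos\theta).$$
These rotations preserve $\hat m$. By density of smooth functions,
$$G^\theta\to G\ \text{ in }L^1(\hat m)\text{ as }\theta\to0,\qquad\text{for every }G\in L^1(\hat m).\tag{4}$$

For an $n\times n$ matrix $P$ and $y\in\mathbb R^n$, let $q_P(y)=y\cdot Py-\operatorname{tr}P$. For a smooth function $\rho$, the Gaussian divergence of the field $\rho\,Py$ is
$$\operatorname{div}_y(\rho\,Py)=Py\cdot\nabla_y\rho-q_P\,\rho .$$
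We have
$$\mathbb E|Py|^2=|P|^2,\qquad \mathbb E\,q_P^2\le2|P|^2,\tag{5}$$
the second by diagonalizing the symmetric part of $P$.

Finite matrices are padded with zeros when needed. We write $M_n$ for the upper left $n\times n$ corner of $M$.

## 4. The kernel

**Lemma 1.** *For every $\delta>0$ there are an integer $N$ and a smooth $\rho\ge0$, depending on $t$ and the first $N$ coordinates of $x$ and $y$, such that $\mathbb E\rho\equiv1$ and*
$$\int|\operatorname{div}_y(\rho\,M_ny)|\,d\hat\mu\le\delta\qquad\text{for all }n\ge N.$$

*Proof.* Choose $\Lambda>0$ with $2\mu(\Omega)/\Lambda\le\delta/2$. Next choose $N$ and a smooth $N\times N$ matrix field $A(t,x_1,\dots,x_N)$ with
$$|A|\le1,\qquad 4e^{2\Lambda}\int|M-A|\,d\mu\le\delta/2 .$$
To obtain $A$, approximate $M$ in $L^1(\mu)$ by a finite matrix of compactly supported continuous functions of finitely many variables, project onto the unit ball, and mollify.

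Normalizing a wide cutoff function gives $\chi\in C_c^\infty(\mathbb R^N)$ with $0\le\chi\le2$, $|\nabla\chi|\le1$ and $\mathbb E\chi=1$. By (5),
$$\mathbb E|\operatorname{div}_y(\chi\,Py)|\le4|P|\qquad\text{for every finite matrix }P.$$
For $y\in\mathbb R^N$ and $A=A(t,x)$, define
$$\rho(t,x,y)=\frac1\Lambda\int_0^\Lambda\chi(e^{-\tau A}y)\exp\Big(\tfrac12|y|^2-\tfrac12|e^{-\tau A}y|^2-\tau\operatorname{tr}A\Big)\,d\tau .$$
It vanishes for $y$ outside a fixed ball, so it is smooth. The integrand is the $\gamma$-density of the image of $\chi\gamma$ under $e^{\tau A}$. In particular, $\mathbb E\rho=1$.

Fix $(t,x)$, $n\ge N$ and $\zeta\in C_c^\infty(\mathbb R^n)$ with $|\zeta|\le1$. Put
$$\zeta_\tau(y)=\zeta(e^{\tau A}y),\qquad P_\tau=e^{-\tau A}(M_n-A)e^{\tau A}.$$
Since $e^{\pm\tau A}$ have operator norm at most $e^\tau$, we have $|P_\tau|\le e^{2\Lambda}|M-A|$ for $0\le\tau\le\Lambda$. By the chain rule,
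$$(M_ny\cdot\nabla\zeta)\circ e^{\tau A}=\partial_\tau\zeta_\tau+P_\tau y\cdot\nabla\zeta_\tau .$$
Multiply by $\chi$, apply $\mathbb E$, average over $\tau\in(0,\Lambda)$, and integrate by parts in $y$:
$$-\mathbb E\big[\zeta\operatorname{div}_y(\rho\,M_ny)\big]=\frac{\mathbb E[\chi(\zeta_\Lambda-\zeta_0)]}{\Lambda}-\frac1\Lambda\int_0^\Lambda\mathbb E\big[\zeta_\tau\operatorname{div}_y(\chi\,P_\tau y)\big]\,d\tau .$$
Taking the supremum over $\zeta$ gives
$$\mathbb E|\operatorname{div}_y(\rho\,M_ny)|\le\frac2\Lambda+4e^{2\Lambda}|M-A|.\tag{6}$$
Integrating against $\mu$ proves the lemma. ∎

## 5. The commutator

Fix $\delta$, $N$ and $\rho$ as in Lemma 1. Choose a Borel version of $u$ that is everywhere bounded by $\|u\|_\infty$. For $0<\theta<\pi/2$, put
$$w_\theta=\mathbb E[\rho\,u^\theta],\qquad \kappa=\cot\theta,\qquad F=\sum_i b_i(t,x)\,y_i .$$
The series converges in $L^2(\gamma)$ for fixed $(t,x)$, and in $L^1(\hat m)$ because $b\in L^1(m;H)$. Clearly $|w_\theta|\le\|u\|_\infty$.

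**Lemma 2.** *Each partial derivative of $w_\theta$ in $x$, of any order, exists and is bounded, and $|\nabla w_\theta|$ is bounded. The weak derivative $\partial_tw_\theta$ is in $L^1(m)$. Moreover,*
$$\partial_tw_\theta+b\cdot\nabla w_\theta=\mathbb E\big[\rho f^\theta+u^\theta B\rho+u^\theta K_\theta\big],\tag{7}$$
*where*
$$K_\theta=\frac{b^\theta-b\cos\theta}{\sin\theta}\cdot\nabla_y\rho-\kappa\rho\,(F^\theta-F)+\rho\,(\operatorname{div}b)^\theta .$$

*Proof.* Let $h$ have finitely many nonzero coordinates. The function $u^\theta$ is invariant under $(x,y)\mapsto(x+h,\,y-\kappa h)$. Translating $y$ therefore gives
$$w_\theta(t,x+h)=\mathbb E\Big[u^\theta(t,x,y)\,\rho(t,x+h,y-\kappa h)\,e^{\kappa h\cdot y-\kappa^2|h|^2/2}\Big].$$
Differentiating at $h=0$ shows that the partial derivatives exist and are bounded, and that
$$h\cdot\nabla w_\theta=\mathbb E\big[u^\theta\big(h\cdot\nabla_x\rho-\kappa\,h\cdot\nabla_y\rho+\kappa\rho\;h\cdot y\big)\big].\tag{8}$$
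The right side is at most $C|h|$, with $C$ independent of $(t,x)$ and $h$. So $|\nabla w_\theta|\le C$, and (8) extends to all $h\in H$.

For the time derivative, let $\psi$ be a test function. Then $\eta=\mathbb E[\rho^{-\theta}\psi^{-\theta}]$ is also a test function. By the chain rule,
$$(\nabla_x+\kappa\nabla_y)(\rho^{-\theta})=\frac{(\nabla_y\rho)^{-\theta}}{\sin\theta}.$$
Hence (8), with $(\psi,\rho^{-\theta},-\theta)$ in place of $(u,\rho,\theta)$, gives
$$b\cdot\nabla\eta=\mathbb E\Big[\psi^{-\theta}\Big(\frac{b\cdot(\nabla_y\rho)^{-\theta}}{\sin\theta}-\kappa\rho^{-\theta}F\Big)\Big].$$
Insert $\eta$ in (3) and rotate the integrand by $\theta$. The result is $\int(w_\theta\,\partial_t\psi+g\psi)\,dm=0$, where
$$g=\mathbb E\Big[\rho f^\theta+u^\theta\Big(\partial_t\rho+\frac{b^\theta\cdot\nabla_y\rho}{\sin\theta}-\kappa\rho F^\theta+\rho\,(\operatorname{div}b)^\theta\Big)\Big]\in L^1(m).$$
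Thus $\partial_tw_\theta=g$. Adding (8) with $h=b(t,x)$ gives (7). ∎

**Lemma 3.** $\displaystyle\limsup_{\theta\to0}\|K_\theta\|_{L^1(\hat m)}\le\delta$.

*Proof.* Fix $n\ge N$ and let $\mathcal D_n=C_c^\infty((0,T)\times\mathbb R^n\times\mathbb R^n)$. Rotations preserve $\mathcal D_n$. For $\Psi\in\mathcal D_n$ we have $\partial_r\Psi^r=L(\Psi^r)$, where
$$L=\sum_{j\le n}(y_j\partial_{x_j}-x_j\partial_{y_j}).$$
Consequently, for $G\in L^1(\hat m)$,
$$\int(G^\theta-G)\,\Psi\,d\hat m=\int G\,(\Psi^{-\theta}-\Psi)\,d\hat m=-\int_0^\theta\!\!\int G\,L(\Psi^{-r})\,d\hat m\,dr.\tag{9}$$

*Step 1: the derivatives of $b$ and $F$ along the rotation.* Gaussian integration by parts in $y$ gives
$$\mathbb E[L\Psi]=\sum_{j\le n}(\partial_{x_j}-x_j)\,\mathbb E[y_j\Psi].$$
So by (2),
$$-\int b_i\,L\Psi\,d\hat m=\int(M_ny)_i\,\Psi\,d\hat\mu\qquad(i\le n).\tag{10}$$
Next, use (2) with $j=i$ and $\psi=\mathbb E\Psi$, sum over $i\le n$, and apply (1):
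$$\sum_{i\le n}\int b_ix_i\Psi\,d\hat m=\int\Psi\operatorname{tr}M_n\,d\hat\mu-\int\Psi\operatorname{div}b\,d\hat m .$$
The terms of $F$ with $i>n$ integrate to zero against $L\Psi$. For $i\le n$ we have $y_iL\Psi=L(y_i\Psi)+x_i\Psi$. The last two displays therefore give
$$-\int F\,L\Psi\,d\hat m=\int q_{M_n}\Psi\,d\hat\mu+\int\Psi\operatorname{div}b\,d\hat m.\tag{11}$$

*Step 2: the estimate.* Let $Z\in\mathcal D_n$ with $|Z|\le1$, and note that
$$\frac{b^\theta-b\cos\theta}{\sin\theta}=\kappa\,(b^\theta-b)+\tan(\theta/2)\,b^\theta .$$
Apply (9) to the pairs $(G,\Psi)=(b_i,\,Z\partial_{y_i}\rho)$ for $i\le N$, and to $(F,\,Z\rho)$. By (10) and (11),
$$\int ZK_\theta\,d\hat m=\kappa\int_0^\theta\!\!\int Z^{-r}\Big[M_ny\cdot(\nabla_y\rho)^{-r}-q_{M_n}\,\rho^{-r}\Big]\,d\hat\mu\,dr+\int ZS_\theta\,d\hat m,\tag{12}$$
where
$$S_\theta=\tan(\theta/2)\,b^\theta\cdot\nabla_y\rho+\rho\,\Big((\operatorname{div}b)^\theta-\kappa\int_0^\theta(\operatorname{div}b)^r\,dr\Big).$$
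Since $\kappa\theta\to1$, (4) shows that $S_\theta\to0$ in $L^1(\hat m)$.

At $r=0$, the square bracket in (12) equals $\operatorname{div}_y(\rho\,M_ny)$. By Lemma 1, (5) and Cauchy–Schwarz, its $L^1(\hat\mu)$ norm for general $r$ is at most $\delta+\omega(r)$, where
$$\omega(r)=\sqrt{2\mu(\Omega)}\,\Big(\|(\nabla_y\rho)^{-r}-\nabla_y\rho\|_{L^2(\hat\mu)}+\|\rho^{-r}-\rho\|_{L^2(\hat\mu)}\Big).$$
This bound does not depend on $n$. Since $\rho$ is smooth, $\omega(r)\to0$ as $r\to0$ by bounded convergence.

The supremum of the left side of (12), over all $n\ge N$ and all such $Z$, is $\|K_\theta\|_{L^1(\hat m)}$. Hence
$$\|K_\theta\|_{L^1(\hat m)}\le\kappa\int_0^\theta(\delta+\omega(r))\,dr+\|S_\theta\|_{L^1(\hat m)},$$
and the right side tends to $\delta$. ∎

## 6. Proof of the theorem

**(a)** Let $\theta\to0$ with $\rho$ fixed. We have $\mathbb E\rho=1$ and $|B\rho|\le C(1+|b|)$. By (4) and dominated convergence, the following limits hold in $L^1(m)$:
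$$w_\theta\to u,\qquad \mathbb E[\rho f^\theta]\to f,\qquad \mathbb E[u^\theta B\rho]\to u\,B(\mathbb E\rho)=0 .$$
Lemmas 2 and 3 then give
$$\limsup_{\theta\to0}\|Bw_\theta-f\|_{L^1(m)}\le\delta\,\|u\|_\infty .$$

Since $\delta$ is arbitrary, it remains to approximate a fixed $w=w_\theta$ by smooth functions. Let $E_n$ integrate out $x_{n+1},x_{n+2},\dots$. Then $\partial_tE_nw=E_n\partial_tw$, and $\nabla E_nw$ consists of the first $n$ components of $E_n\nabla w$. By martingale convergence,
$$(E_nw,\ \partial_tE_nw,\ \nabla E_nw)\to(w,\ \partial_tw,\ \nabla w)\qquad\text{in }L^1(m).$$
By Lemma 2, $E_nw$ has bounded $x$-derivatives of all orders. Reflect it evenly across $t=0$ and $t=T$, and mollify in $t$ at a sufficiently small scale. This gives smooth functions $v_n$ with the same three limits, and with $|v_n|\le\|u\|_\infty$ and $|\nabla v_n|\le\|\nabla w\|_\infty$. Since $b\in L^1(m;H)$, dominated convergence gives $Bv_n\to Bw$ in $L^1(m)$. This proves (a).

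**(b)** First let $\beta\in C^\infty(\mathbb R)$. Take $u_k$ from (a), and pass to a subsequence that converges almost everywhere. The function $\beta(u_k)$ is smooth, so it satisfies (3) with source $\beta'(u_k)Bu_k$. Now $\beta(u_k)\to\beta(u)$ boundedly and almost everywhere, and $\beta'(u_k)Bu_k\to\beta'(u)f$ in $L^1(m)$. So (3) passes to the limit.

For $\beta\in C^1(\mathbb R)$, approximate $\beta$ by polynomials in $C^1([-\|u\|_\infty,\|u\|_\infty])$ and pass to the limit in (3) once more. ∎

## References

[A1] L. Ambrosio, *Transport equation and Cauchy problem for BV vector fields*, Invent. Math. 158 (2004), 227–260.

[A2] L. Ambrosio, *Transport equation and Cauchy problem for non-smooth vector fields*, Lecture Notes in Math. 1927, Springer, 2008, 1–41.

[AF] L. Ambrosio and A. Figalli, *On flows associated to Sobolev vector fields in Wiener spaces: an approach à la DiPerna–Lions*, J. Funct. Anal. 256 (2009), 179–214.

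[BB] S. Bianchini and P. Bonicatto, *A uniqueness result for the decomposition of vector fields in $\mathbb R^d$*, Invent. Math. 220 (2020), 255–393.

[BC] F. Bouchut and G. Crippa, *Uniqueness, renormalization, and smooth approximations for linear transport equations*, SIAM J. Math. Anal. 38 (2006), 1316–1328.

[DL] R. J. DiPerna and P.-L. Lions, *Ordinary differential equations, transport theory and Sobolev spaces*, Invent. Math. 98 (1989), 511–547.

[HS] L. Huysmans and A. R. Said, *Mixing estimates for passive scalar transport by BV vector fields*, arXiv:2504.03023 (2025).

[L] N. Lerner, *Transport equations with partially BV velocities*, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 3 (2004), 681–703.

[T] D. Trevisan, *Lagrangian flows driven by BV fields in Wiener spaces*, arXiv:1310.5655 (2013). Numbering refers to this version.
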